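# The Multi-Antenna Gaussian Multiple Access Wire-Tap Channel: Cooperative Jamming and Uncomputability of the Secrecy Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian multiple access wire-tap channel is considered, with several antennas at the intended receiver and at the eavesdropper. The channel is memoryless, and its parameters are rational and known to all parties. It is shown that no algorithm can approximate the secrecy sum-capacity to within any fixed number of bits. This holds when every user has a single antenna. It also holds for three multi-antenna users, even if one sends a message and the other two only jam. Hence the secrecy capacity region has no computable characterization. The proof bounds the capacity of a family of channels, over all codes, in terms of a packing problem for the subspaces in which the jammers stay silent. This packing problem is shown to encode the value of a nonlocal game. An explicit channel is also given on which Gaussian jamming correlated over four channel uses outperforms the single-letter rate of every input distribution.

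## I. Introduction

Secret communication from a single transmitter is well understood. Wyner introduced the wire-tap channel in [1], and Csiszár and Körner found its secrecy capacity in general [2]. The Gaussian channel was solved in [3], and its multi-antenna version in [4], [5]. In the multi-antenna case Gaussian inputs are optimal, and the capacity is the value of an optimization over one covariance matrix.

Tekin and Yener [6] studied several independent transmitters. They gave achievable secrecy rates for the Gaussian multiple access and two-way wire-tap channels. They also introduced *cooperative jamming*, in which some users send noise to protect the others, and they determined which users should jam in their scheme. They left the secrecy capacity regions open.

Later work sharpened the bounds. The sum-capacity of the degraded channel was found in [7], and inner and outer bounds for a single helper in [8]. Structured codes were shown to outperform Gaussian codes at high power [9]. The secure degrees of freedom were determined for almost all gains in [10], and for multi-antenna models in [11], [12]. Unequal link strengths were treated in [13], [14]. None of these works gives the capacity of the general channel.

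Some other problems of information theory are known to have no algorithmic solution. These include exact solvability of network coding [15] and exact membership in the closed entropic cone [16]. Results of this type also exist for channels with memory [17], [18], and for a restricted zero-error capacity of quantum channels [19]. We know of no published result of this type for a memoryless Gaussian wire-tap channel.

In this paper, we show that the capacity problem of [6] has no computable answer once the receivers have several antennas. The secrecy sum-capacity cannot even be approximated to within a constant gap. The obstruction is cooperative jamming itself. A jammer can choose a subspace of a long block in which to stay silent. On the channels we construct, the silent subspaces of certain pairs of jammers must be orthogonal. The capacity is then governed by the best arrangement of such subspaces, and we prove that non-Gaussian codes gain essentially nothing over this arrangement.

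The source of undecidability is the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen [20], which we use in the form given in [21]. The passage from a game to a packing of projections on a graph is due to Mančinska, Roberson and Varvitsiotis [22], and rounding arguments like that of Lemma 3 appear in [23]. Our contributions are the channel family, its converse, and the reduction to three users. The single-antenna receivers of [6], the two-user case and the two-way channel are not settled here.

Section II gives the model. Section III bounds the secrecy capacity of the channel family, and Section IV proves uncomputability. Section V gives an explicit example, and Section VI concludes.

## II. System Model and Problem Statement

### A. The Multi-Antenna Gaussian Multiple Access Wire-Tap Channel

There are $K$ users. At each channel use, user $k$ sends a real vector $x_k$. The intended receiver and the eavesdropper observe

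$$Y=\sum_{k=1}^K H_kx_k+N_{\rm M},\qquad Z=\sum_{k=1}^K G_kx_k+N_{\rm W}.$$

The noises are zero-mean Gaussian, have positive definite covariance matrices, and are independent over time. Every length-$n$ transmission of user $k$ has energy at most $n\bar P_k$. The channel is *rational* if its gains, covariances and power constraints are rational.

User $k$ encodes a uniform message $W_k$ using private randomness. All messages and all private randomness are independent. Write $W=(W_1,\dots,W_K)$. A rate vector is *achievable* if the receiver's error probability and $\frac1nI(W;Z^n)$ can both be made arbitrarily small. This is the collective secrecy constraint of [6].

The *secrecy sum-capacity* $C_{\rm sum}$ is the supremum of the achievable sum-rates. We write $C_1$ for the supremum of the achievable rates of user 1 when the other users have no messages and only help. Logarithms are natural.

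### B. A Family of Channels with Jammers

**Definition 1 (Jamming structure).** A jamming structure consists of positive integers $d_1,\dots,d_L$ with sum $d$, and two rational symmetric $d\times d$ matrices partitioned into blocks of these sizes:

- a coupling matrix $M$, with zero diagonal blocks and operator norm $\|M\|\le1$;
- a block-diagonal weight matrix $\Omega$, with $0\preceq\Omega\preceq I$.

Given a jamming structure and a rational $\theta\in(0,\frac12]$, put

$$\beta=\theta^6,\qquad \varepsilon=\beta^3,\qquad P=\varepsilon^{-2},\qquad \Sigma=\varepsilon\Omega+\beta M .$$

Then $\|\Sigma\|\le\frac12$. A sender has input $U\in\mathbb R^d$. Jammer $l$ has input $X_l\in\mathbb R^{d_l}$, and $X=(X_1,\dots,X_L)$. The outputs are

$$
\begin{aligned}
Y&=(Y_1,Y_2)=(2U+N_1,\ \ 2U+X+N_2),\\
Z&=(Z_1,Z_2)=(U+N_3,\ \ U+X+N_4).
\end{aligned}\tag{1}
$$

The noises $N_1,N_2,N_3,N_4$ are independent, with covariances $I$, $I$, $I-\Sigma$ and $I+\Sigma$. The power constraint of each user is $2P$ times its number of antennas.

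In the *joint form* of the channel, the sender is user 1. In the *split form*, each coordinate of $U$ belongs to a separate single-antenna user. When $C_{\rm sum}$ is considered, the jammers may also send messages.

*Remark 1.* Every rational positive definite matrix equals $F^\top F$ for some rational rectangular $F$, by the $LDL^\top$ factorization and the four-square theorem. Applying this to $(I\pm\Sigma)^{-1}$ gives an equivalent channel with rational gains and white unit-variance noise.

### C. Preliminary Definitions

On a block of $n$ channel uses, a matrix $A$ acting on the antennas is identified with $A\otimes I_n$. We write

$$\tau(A)=\tfrac1n\operatorname{tr}A,\qquad \|A\|_2^2=\tau(A^\top A),\qquad Q^\perp=I-Q .$$

All projections are orthogonal. A *block projection* is a matrix $\Pi=\Pi_1\oplus\dots\oplus\Pi_L$, where $\Pi_l$ is a projection on $\mathbb R^{d_l}\otimes\mathbb R^n$. The range of $\Pi_l$ will be the subspace in which jammer $l$ is silent.

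**Definition 2 (Packing value).** For $\delta\ge0$,

$$\pi(\delta)=\sup\{\tau(\Omega\Pi):\ n\ge1,\ \Pi\text{ a block projection},\ \|\Pi M\Pi\|_2\le\delta\}.$$

We use three standard facts.

**(F1)** Let $S=X+N$, where $N\sim\mathcal N(0,\Lambda)$ is independent of $X$. The Fisher information matrix of $S$ is $J(S)=\mathbb E[\rho\rho^\top]$, where $\rho=\Lambda^{-1}\mathbb E[N|S]$. It satisfies $0\preceq J(S)\preceq\Lambda^{-1}$. For a further independent Gaussian vector $G$,

$$h(S+G)-h(S)\le\tfrac12\operatorname{tr}\big(\operatorname{Cov}(G)\,J(S)\big).$$

This follows from de Bruijn's identity, since adding independent noise decreases $J$ [24].

**(F2)** The Donsker–Varadhan inequality: $D(\mu\|\nu)\ge\mathbb E_\mu f-\log\mathbb E_\nu e^f$.

**(F3)** Let $G,G'$ be jointly Gaussian standard vectors whose cross-covariance has operator norm at most $\beta$. Suppose $r(G)$ is square integrable and orthogonal to all affine functions of $G$. Then $\mathbb E[r(G)|G']$ is orthogonal to all affine functions of $G'$, and its $L^2$ norm is at most $\beta^2$ times that of $r(G)$. To see this, diagonalize the cross-covariance and expand in Hermite polynomials. A term of degree $j\ge2$ is multiplied by a product of $j$ singular values.

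## III. Secrecy Capacity with Cooperative Jamming

**Theorem 1.** *Let $C$ be any of the following for the channel (1): $C_1$ in the joint form, $C_{\rm sum}$ in the joint form, or $C_{\rm sum}$ in the split form. Put $c_0=d\log2+\frac12\log\det(I-\Sigma)$. Then*

$$\pi(0)-d\theta\ \le\ \frac2\varepsilon\,(C-c_0)\ \le\ \pi(4d\theta)+d\theta .\tag{2}$$

*The upper bound holds for all finite power constraints.*

The jammers enter both bounds through the quantity

$$\Delta(X)=h(X+N_4)-h(X+N_2).$$

The term $\varepsilon\Omega$ rewards a jammer for staying silent. The much larger term $\beta M$ imposes a penalty when two coupled jammers are silent in the same dimension.

We will also use the differences $D_Y=Y_2-Y_1$ and $D_Z=Z_2-Z_1$. Each equals $X$ plus independent Gaussian noise of covariance $2I$. Hence

$$h(D_Y)=h(D_Z).\tag{3}$$

### A. Achievable Rates

*Proof of the lower bound in (2).* Fix a block projection $\Pi$ on $m$ channel uses with $\Pi M\Pi=0$. Treat $m$ uses as one use of a memoryless channel. In each block, independently, jammer $l$ sends $\mathcal N(0,P\,\Pi_l^\perp)$. Let the sender's antenna inputs $U_1,\dots,U_d\in\mathbb R^m$ be independent $\mathcal N(0,PI)$ vectors. Put

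$$r_i=I(U_i;Y|U_1,\dots,U_{i-1}),\qquad r_i'=I(U_i;Z|U_1,\dots,U_{i-1}).$$

Using only $Y_1$ gives $r_i\ge\frac m2\log(1+4P)$. If $X$ is revealed to the eavesdropper, it sees $U$ with noise precision

$$(I-\Sigma)^{-1}+(I+\Sigma)^{-1}=2(I-\Sigma^2)^{-1}\preceq4I .$$

Therefore $r_i'\le\frac m2\log(1+4P)\le r_i$.

We use the usual random binning, as in [6]. Over $b$ blocks, give antenna $i$ an independent Gaussian codebook of rate $r_i-\eta$, divided into bins of rate $r_i'-\eta$. The message selects a bin, and the codeword is chosen uniformly within it.

The receiver decodes the codewords successively. Given the messages, the eavesdropper could decode the indices within the bins successively. By Fano's inequality, the leakage averaged over codebooks is at most

$$bI(U;Z)-b\sum_i(r_i'-\eta)+o(b)=bd\eta+o(b).$$

A power constraint is violated with vanishing probability. Sending zero in that event changes the error probability and the leakage rate by $o(1)$. Letting $\eta\to0$ shows that the sum-rate $\frac1m[I(U;Y)-I(U;Z)]$ is achievable in the split form. The sender of the joint form can use the same code.

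It remains to evaluate this rate. Since $U$ is independent of $X$,

$$I(U;Y)-I(U;Z)=h(Y)-h(Z)+\tfrac m2\log\det(I-\Sigma)+\Delta(X).$$

We have $h(Y)\ge h(D_Y)+h(2U)$ and $h(Z)\le h(D_Z)+h(U+N_3)$. By (3) and $I-\Sigma\preceq2I$,

$$h(Y)-h(Z)\ge md\log2-md/P .$$

On the range of $\Pi$, the vector $X+N_4$ equals $\Pi N_4$. Its covariance there is $\Pi+\varepsilon\Pi\Omega\Pi$, because $\Pi M\Pi=0$. On the orthogonal complement, its conditional entropy is at least that of $X$. The entropy of $X+N_2$ is explicit, and we obtain

$$
\begin{aligned}
\Delta(X)&\ge\tfrac12\log\det(I+\varepsilon\Pi\Omega\Pi)-\tfrac{md}{2}\log(1+1/P)\\
&\ge\tfrac\varepsilon2\operatorname{tr}(\Omega\Pi)-\tfrac{md\varepsilon^2}{4}-\tfrac{md}{2P}.
\end{aligned}
$$

As $P=\varepsilon^{-2}$, the rate is at least $c_0+\frac\varepsilon2(\tau(\Omega\Pi)-4d\varepsilon)$. Finally, $4\varepsilon\le\theta$. ∎

### B. Upper Bound

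In this subsection all vectors span $n$ channel uses and have finite second moments. The first lemma eliminates the sender.

**Lemma 1.** *Suppose $(W,U,X)$ is independent of the noises. Suppose also that $U$ and $X$ are independent, both unconditionally and given $W$. Then*

$$I(W;Y)-I(W;Z)\le nc_0+\mathbb E_w\,\Delta(X\,|\,W=w).$$

*Proof.* Write

$$I(W;Y)-I(W;Z)=[h(Y)-h(Z)]+[h(Z|W)-h(Y|W)].$$

Given $N_4-N_3$, the noise $N_3$ has covariance $\frac12(I-\Sigma^2)\succeq\frac14I$. Let $\tilde N$ be an independent Gaussian vector with this covariance. Then $U+\tilde N$ is a degraded version of $U+N_1/2$.

For the first bracket, we have

$$
\begin{aligned}
h(Z)&\ge h(D_Z)+h(Z_1|D_Z,X)=h(D_Z)+h(U+\tilde N),\\
h(Y)&\le h(D_Y)+h(Y_1)=h(D_Y)+h(U+N_1/2)+nd\log2 .
\end{aligned}
$$

By (3), $h(Y)-h(Z)\le nd\log2$.

For the second bracket, condition throughout on $W=w$. Then

$$I(U;Z)\le I(U;Z|X)=I(U;U+\tilde N)\le I(U;U+N_1/2)\le I(U;Y).$$

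It follows that

$$h(Z)-h(Y)\le h(Z|U)-h(Y|U)=\tfrac n2\log\det(I-\Sigma)+\Delta(X).$$

Averaging over $w$ and adding the two bounds proves the lemma. ∎

The second lemma extracts silent subspaces from arbitrary jamming signals. Its bounds do not depend on the block length.

**Lemma 2.** *Let $X_1,\dots,X_L$ be independent. There is a block projection $\Pi$, on the same $n$ channel uses, such that*

$$\|\Pi M\Pi\|_2\le4d\theta,\qquad \tfrac1n\Delta(X)\le\tfrac\varepsilon2\big(\tau(\Omega\Pi)+d\theta\big).$$

*Proof.* If $\Delta(X)<0$, take $\Pi=0$. Assume from now on that $\Delta(X)\ge0$.

Let $G=(G_1,\dots,G_L)\sim\mathcal N(0,I+\beta M)$ be independent of $X$, and put $S_l=X_l+G_l$. Each $G_l$ is standard Gaussian. Define

$$\rho_l=\mathbb E[G_l|S_l],\qquad J_l=\mathbb E[\rho_l\rho_l^\top],\qquad J=J_1\oplus\dots\oplus J_L .$$

By (F1), $J_l$ is the Fisher information matrix of $S_l$, and $0\preceq J\preceq I$. Note also that $\sum_lh(S_l)=h(X+N_2)$.

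*Step 1: the reward.* The $l$th block of $N_4$ has covariance $I+\varepsilon\Omega_l$, where $\Omega_l$ is the $l$th block of $\Omega$. Subadditivity of entropy and (F1) give

$$\Delta(X)\le\tfrac\varepsilon2\operatorname{tr}(\Omega J).\tag{4}$$

*Step 2: the $S_l$ are nearly independent.* Let

$$\mathcal D=\sum_lh(S_l)-h(S).$$

This is the divergence between the law of $S=(S_1,\dots,S_L)$ and the product of its marginals.

The vector $X+N_4$ has the law of $S$ plus independent noise of covariance $\varepsilon\Omega$. Also $J(S)\preceq(I+\beta M)^{-1}\preceq2I$. Thus (F1) gives $h(X+N_4)\le h(S)+\varepsilon dn$. This says that $\Delta(X)\le\varepsilon dn-\mathcal D$, so

$$\mathcal D\le\beta^3dn.\tag{5}$$

*Step 3: a test for dependence.* Put $O=JMJ$. This matrix is symmetric, has zero diagonal blocks, and satisfies $\|O\|\le1$. We apply (F2) to the function $\lambda\rho^\top O\rho$ of $S$, where $\rho=(\rho_1,\dots,\rho_L)$ and $\lambda=\beta/4$.

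To realize the product of the marginals, take the $G_l$ independent. The pairs $(G_l,S_l)$ are then independent. Since $O$ has zero diagonal blocks, $\rho^\top O\rho=\mathbb E[G^\top OG|S]$. By Jensen's inequality,

$$\log\mathbb E_{\rm prod}\,e^{\lambda\rho^\top O\rho}\le-\tfrac12\log\det(I-2\lambda O)\le2\lambda^2n\|O\|_2^2 .\tag{6}$$

The last step uses $\operatorname{tr}O=0$ and $-\log(1-x)\le x+x^2$ for $|x|\le\frac12$.

Now return to the true law of $S$. Let $\bar\rho_l=\mathbb E[\rho_l|G_l]$. The inputs are independent, so for $k\ne l$,

$$\mathbb E[\rho_k^\top O_{kl}\rho_l]=\mathbb E[\bar\rho_k^\top O_{kl}\bar\rho_l].$$

We have $\mathbb E\bar\rho_l=0$ and $\mathbb E[\bar\rho_lG_l^\top]=\mathbb E[\rho_lG_l^\top]=J_l$. Therefore

$$\bar\rho_l=J_lG_l+r_l(G_l),$$

where $r_l$ is orthogonal to affine functions and $\mathbb E|r_l|^2\le d_ln$.

The linear parts contribute

$$\mathbb E[G_k^\top J_kO_{kl}J_lG_l]=\beta\operatorname{tr}(O_{kl}J_lM_{lk}J_k)=\beta\operatorname{tr}(O_{kl}O_{kl}^\top).$$

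By (F3), the mixed terms vanish and $|\mathbb E[r_k^\top O_{kl}r_l]|\le\beta^2n\sqrt{d_kd_l}$. Summing over $k\ne l$ gives

$$\mathbb E[\rho^\top O\rho]\ge\beta n\|O\|_2^2-\beta^2d^2n.\tag{7}$$

Combining (F2), (6) and (7), we get

$$\mathcal D/n\ge\tfrac18\beta^2\|O\|_2^2-\tfrac14\beta^3d^2 .$$

Together with (5), this yields

$$\|JMJ\|_2^2\le10\beta d^2=10\,\theta^6d^2 .\tag{8}$$

*Step 4: rounding.* Let $\Pi$ be the spectral projection of $J$ for $[\theta,1]$. It is a block projection. We can write $\Pi=\xi(J)J=J\xi(J)$ with $\|\xi(J)\|\le1/\theta$. By (8),

$$\|\Pi M\Pi\|_2\le\theta^{-2}\|JMJ\|_2\le4d\theta .$$

Since $J\preceq\Pi+\theta I$, (4) gives the remaining inequality. ∎

*Proof of the upper bound in (2).* Fano's inequality and the secrecy constraint give

$$n\sum_kR_k\le I(W;Y)-I(W;Z)+o(n).$$

In either form of the channel, $U,X_1,\dots,X_L$ are independent, both unconditionally and given $W$. Apply Lemma 1, and then apply Lemma 2 for each value of $W$. ∎

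## IV. Uncomputability of the Secrecy Capacity

**Theorem 2.** *Fix a rational $\kappa>0$ and one of the following classes of rational channels:*

*(a) channels in which every user has one antenna;*

*(b) channels with three users.*

*There is an algorithm that maps a Turing machine to a channel in the class and a rational number $r$, such that*

$$C_{\rm sum}\ge r+\kappa\ \text{ if the machine halts},\qquad C_{\rm sum}\le r\ \text{ otherwise}.$$

*In class (b), the same inequalities hold for $C_1$. Consequently, no algorithm approximates any of these capacities to within a fixed additive constant.*

By Theorem 1, it is enough to find jamming structures whose packing values separate halting from non-halting machines.

### A. Games and Graphs

A *game* has a finite set of $q$ questions, a finite answer set for each question, and a distribution $\mu$ on pairs of questions. A rule declares each pair of answers to a pair of questions winning or losing.

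A *synchronous strategy* assigns to each question $x$ projections $\{E_{x,a}\}_a$ that sum to the identity, all on one space $\mathbb C^m$. On questions $(x,y)$, it answers $(a,b)$ with probability $\frac1m\operatorname{tr}(E_{x,a}E_{y,b})$.

We use the following result ([20]; in this form, [21, Theorem 1.1]).

> There is an algorithm that maps a Turing machine to a game with these properties. If the machine halts, some synchronous strategy wins with probability 1. Otherwise, every synchronous strategy wins with probability at most $1/2$.

Call a pair $((x,a),(y,b))$ *forbidden* if $\mu(x,y)>0$ and the answers $(a,b)$ lose. Form a graph whose vertices are the pairs $u=(x,a)$ for which $(u,u)$ is not forbidden. Two distinct vertices are adjacent if they have the same question, or if they form a forbidden pair in either order.

Let $A$ be the adjacency matrix and $N$ the number of vertices. We may assume $N\ge1$, since otherwise the machine is already known not to halt. For real projections $F=(F_u)$ on a common space $\mathbb R^n$, define

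$$f(F)=\sum_u\tau(F_u)-\sum_{u,v}A_{uv}\,\tau(F_uF_v).$$

**Lemma 3.** *If the machine halts, there is a family $F$ with $\sum_u\tau(F_u)=q$ and $F_uF_v=0$ on every edge. Otherwise, $f(F)\le q-g$ for every $F$, where $g=(20N^4)^{-4}$.*

*Proof.* For projections, $\tau(F_uF_v)=\|F_uF_v\|_2^2$. A perfect strategy therefore has $E_uE_v=0$ on every edge, and $E_u=0$ for every omitted pair. Identifying $\mathbb C^m$ with $\mathbb R^{2m}$ gives the first claim.

For the second claim, put $T_x=\sum_aF_{x,a}$. Then

$$\|T_x-I\|_2^2=1-\tau(T_x)+\sum_{a\ne b}\tau(F_{x,a}F_{x,b}).\tag{9}$$

Hence $q-f(F)$ is the sum of $\sum_x\|T_x-I\|_2^2$ and of the terms $\|F_uF_v\|_2^2$ over ordered adjacent pairs with different questions.

Suppose $q-f(F)<\eta^4$, where $\eta=1/(20N^4)$. Then every question has a vertex, and $|1-\tau(T_x)|\le\eta^2$. Using (9) for edges within a question, we find that $\|F_uF_v\|_2\le2\eta$ on every edge.

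Fix $x$, and number its vertices $1,\dots,k$. Put $H=\sum_aaF_{x,a}$. Let $E_{x,a}$ be the spectral projection of $H$ for the real numbers whose nearest point in $\{1,\dots,k\}$ is $a$, with ties broken downward. These projections sum to $I$.

We have $\|(H-a)F_{x,a}\|_2\le2N^2\eta$. On the range of $E_{x,a}^\perp$, the eigenvalues of $H$ are at distance at least $\frac12$ from $a$. Thus $\|E_{x,a}^\perp F_{x,a}\|_2\le4N^2\eta$, and

$$\sum_a\|E_{x,a}-F_{x,a}\|_2^2=1-\tau(T_x)+2\sum_a\|E_{x,a}^\perp F_{x,a}\|_2^2\le36N^6\eta^2 .$$

It follows that $\|E_uE_v\|_2\le2\eta+12N^3\eta\le14N^3\eta$ on every edge.

Assign the zero projection to the omitted answers. The resulting synchronous strategy loses with probability at most $N^2(14N^3\eta)^2<\frac12$. Therefore the machine halts. ∎

In the next two subsections we compute a jamming structure and rational numbers $v_0$, $g_0>0$ and $\delta>0$ such that

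$$\pi(0)\ge v_0\ \text{ if the machine halts},\qquad \pi(\delta)\le v_0-g_0\ \text{ otherwise}.\tag{10}$$

### B. Single-Antenna Users

Take one single-antenna jammer for each vertex, with $\Omega=I$ and $M=A/N$. A block projection is then a family $\Pi=\bigoplus_uF_u$, and

$$\tau(\Omega\Pi)=f(F)+N^2\|\Pi M\Pi\|_2^2 .$$

By Lemma 3, (10) holds with $v_0=q$, $g_0=g/2$ and $\delta=g/(2N)$.

### C. Three Users

We now use two jammers with $N$ antennas each. A jammer can mix its antennas, so the structure must force its silent subspace to split according to the vertices.

Choose an integer $\Lambda$ with $50N^4/\Lambda^2\le g/2$. Put

$$\alpha=\Lambda\operatorname{diag}(1,\dots,N),\qquad D=I-\operatorname{diag}(\deg u).$$

For a projection $Q$ on $\mathbb R^N\otimes\mathbb R^n$, define

$$\varphi(Q)=\tau(DQ)+\|QAQ^\perp\|_2^2-\|Q\alpha Q^\perp\|_2^2 .$$

**Lemma 4.** *If the machine halts, then $\varphi(Q)=q$ for some $Q$. Otherwise, $\varphi(Q)\le q-g/2$ for every $Q$.*

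*Proof.* If $Q=\bigoplus_uF_u$, the last term of $\varphi$ vanishes and

$$\|QAQ^\perp\|_2^2=\sum_{u,v}A_{uv}\,\tau(F_u-F_uF_v).$$

Thus $\varphi(Q)=f(F)$, and the first claim follows from Lemma 3.

For general $Q$, let $Q_0$ be its block-diagonal part with respect to the vertices, and put $\eta=\|Q-Q_0\|_2$. Then

$$\|Q\alpha Q^\perp\|_2^2=\tfrac12\|\alpha Q-Q\alpha\|_2^2\ge\tfrac12\Lambda^2\eta^2 .$$

The spectral projection of $Q_0$ for $[\frac12,1]$ is a projection nearest to $Q_0$ in $\|\cdot\|_2$. It has the form $\bigoplus_uF_u$, and it lies within $2\eta$ of $Q$.

The matrices $A$ and $D$ have operator norm at most $N$, and $\|A\|_2\le N$. Hence the sum of the first two terms of $\varphi$ is $5N^2$-Lipschitz on projections. We conclude that

$$\varphi(Q)\le f(F)+10N^2\eta-\tfrac12\Lambda^2\eta^2\le f(F)+50N^4/\Lambda^2 .$$

Lemma 3 completes the proof. ∎

Next we realize $\varphi$ as a packing value. Put $s=(\Lambda+1)N$ and $\gamma=g/(480Ns^2)$, and define

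$$\Gamma=\frac{\gamma}{s}(\alpha-A),\qquad B=I+\Gamma,\qquad M=\frac12\begin{pmatrix}0&B\\B&0\end{pmatrix},$$

$$\Omega_2=\frac I2+\frac{\alpha+A}{4s},\qquad \Omega_1=\Omega_2+\frac{\gamma}{2s^2}D,\qquad \Omega=\Omega_1\oplus\Omega_2 .$$

Here $\|\Gamma\|\le\gamma\le\frac14$, so this is a jamming structure.

For a projection $Q$, let $R$ be the projection onto the range of $BQ$. With the inverse taken on the range of $Q$,

$$R=BQ\,(QB^2Q)^{-1}QB .\tag{11}$$

The Neumann series gives $(QB^2Q)^{-1}=Q-2Q\Gamma Q+\mathcal E$, with $\|\mathcal E\|\le13\gamma^2$. Substituting this in (11),

$$\|R-Q-Q^\perp\Gamma Q-Q\Gamma Q^\perp\|\le30\gamma^2 .$$

We also have $\tau(Q\Gamma Q^\perp)=0$ and

$$\tau\big((\alpha+A)Q(\alpha-A)Q^\perp\big)=\|Q\alpha Q^\perp\|_2^2-\|QAQ^\perp\|_2^2 ,$$

because the two mixed terms cancel by transposition. These identities give

$$\Big|\tau(\Omega_1Q)+\tau(\Omega_2R^\perp)-\tau(\Omega_2)-\frac{\gamma}{2s^2}\varphi(Q)\Big|\le30N\gamma^2 .\tag{12}$$

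The block projection $\Pi=Q\oplus R^\perp$ satisfies $\Pi M\Pi=0$. If the machine halts, Lemma 4 and (12) therefore give

$$\pi(0)\ge v_0:=\tau(\Omega_2)+\frac{\gamma q}{2s^2}-30N\gamma^2 .$$

Conversely, let $\Pi=Q\oplus Q'$ satisfy $\|\Pi M\Pi\|_2\le\delta$. Then $\|QBQ'\|_2\le2\delta$. In (11), the factor $BQ(QB^2Q)^{-1}$ has operator norm at most 2, so $\|RQ'\|_2\le4\delta$. Hence $\|Q'-R^\perp Q'R^\perp\|_2\le8\delta$, and

$$\tau(\Omega_2Q')\le\tau(\Omega_2R^\perp)+8N\delta .$$

If the machine does not halt, Lemma 4 and (12) now give

$$\pi(\delta)\le v_0-\frac{\gamma g}{4s^2}+60N\gamma^2+8N\delta=v_0-\frac{\gamma g}{8s^2}+8N\delta .$$

Thus (10) holds with $g_0=\gamma g/(16s^2)$ and $\delta=g_0/(8N)$.

### D. Proof of Theorem 2

For class (a), use the structure of Section IV-B in the split form. For class (b), use the structure of Section IV-C in the joint form.

Choose a rational $\theta\in(0,\frac12]$ with $4d\theta\le\min(\delta,g_0)$. By Theorem 1 and (10),

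$$
\begin{aligned}
C&\ge c_0+\tfrac\varepsilon2\,(v_0-g_0/4)&&\text{if the machine halts},\\
C&\le c_0+\tfrac\varepsilon2\,(v_0-3g_0/4)&&\text{otherwise}.
\end{aligned}\tag{13}
$$

The two bounds differ by $\varepsilon g_0/4$.

To enlarge the gap, place $t$ copies of the channel in parallel. In class (a), keep all users separate. In class (b), merge corresponding users and add their power constraints, so that three users remain.

Coding separately on the copies multiplies the lower bound in (13) by $t$. In both classes, $n$ uses of the parallel channel are $tn$ uses of the original channel, with inputs that satisfy the hypotheses of Lemmas 1 and 2. So the upper bound is also multiplied by $t$.

Choose $t$ with $t\varepsilon g_0/4\ge\kappa+1$. Since $c_0$ is computable, we can find a rational $r$ that exceeds the new upper bound by at most 1. This gives the stated inequalities.

An algorithm approximating the capacity with error less than $\kappa/2$ would decide whether the machine halts. Since $\kappa$ is arbitrary, the last assertion follows. ∎

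**Corollary 1.** *In each of the classes (a) and (b):*

1. *Every computable lower bound on $C_{\rm sum}$ falls short by arbitrarily large amounts on some channels.*
2. *Every upper bound on $C_{\rm sum}$ that an algorithm can approach from above exceeds $C_{\rm sum}$ by arbitrarily large amounts on some channels.*

*In particular, no description of the secrecy capacity region allows its maximum sum-rate to be computed.*

*Proof.* A computable lower bound with bounded gap would contradict Theorem 2 directly.

Suppose an upper bound as in 2) always had gap less than $\kappa$. On the channels of Theorem 2, its approximations would eventually fall below $r+\kappa$ exactly when the machine does not halt. The non-halting machines would then be recursively enumerable, which is false. ∎

## V. An Explicit Example

The advantage of long blocks already appears on a small graph. Reference [25] gives 18 unit vectors in $\mathbb R^4$ and nine orthonormal bases formed from them, such that each vector lies in exactly two of the bases. Join two vectors when they lie in a common basis. Use the structure of Section IV-B for this graph, with $d=18$ and $\theta=10^{-3}$.

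Let each jammer stay silent along its own vector in every block of four channel uses, and send Gaussian noise in the other three dimensions. Adjacent jammers then have orthogonal silent directions. Thus $\pi(0)\ge18/4$, and Theorem 1 gives

$$C_{\rm sum}\ge c_0+4.482\cdot\frac\varepsilon2 .$$

Now consider the single-letter rate

$$I(W;Y|T)-I(W;Z|T).$$

Here $T$ is a time-sharing variable. Given $T$, the pairs formed by each user's auxiliary variable $W_k$ and its input are independent across users, and otherwise arbitrary. This expression covers the multi-antenna versions of the superposition, TDMA and cooperative jamming sum-rates of [6]. It also covers non-Gaussian inputs and channel prefixing.

Apply Lemmas 1 and 2 with $n=1$. A block projection is now a set of vertices. If the set contains an edge, then $\|\Pi M\Pi\|_2\ge\sqrt2/18>4d\theta$. So the set is independent.

An independent set has at most four vertices, since each vertex uses two of the nine bases and no basis can be used twice. Every single-letter rate is therefore at most

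$$c_0+4.018\cdot\frac\varepsilon2 ,$$

which is strictly below the capacity. The difference is numerically tiny, and we have not tried to optimize it. It grows linearly with the number of parallel copies.

## VI. Conclusions and Future Work

We have shown that the secrecy sum-capacity of the multi-antenna Gaussian multiple access wire-tap channel cannot be computed, or approximated to within any constant gap. The same is true for the secrecy capacity of one transmitter helped by two cooperative jammers. With no jammer, the capacity is a single covariance optimization [4], [5]. With two, the choice of jamming covariances over long blocks can encode the halting problem.

The result concerns algorithms that must work on all channels of the class. Our channels have many antennas and very high power, and the result does not exclude capacity theorems for special families. Three cases remain beyond our method: receivers with a single antenna, channels with two users, and the two-way wire-tap channel. The converse uses the independence of the sender from both jammers in Lemma 1, and the independence of the jammers from each other in Lemma 2. Whether two independent transmitters already suffice for uncomputability is the natural next question.

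## References

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[3] S. K. Leung-Yan-Cheong and M. E. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[4] A. Khisti and G. W. Wornell, "Secure transmission with multiple antennas—Part II: The MIMOME wiretap channel," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[5] F. Oggier and B. Hassibi, "The secrecy capacity of the MIMO wiretap channel," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[6] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, vol. 54, 2008; arXiv:cs/0702112.

[7] E. Tekin and A. Yener, "The Gaussian multiple access wire-tap channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

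[8] X. Tang, R. Liu, P. Spasojević, and H. V. Poor, "Interference assisted secret communication," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[9] X. He and A. Yener, "Providing secrecy with structured codes: Two-user Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[10] J. Xie and S. Ulukus, "Secure degrees of freedom of one-hop wireless networks," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[11] M. Nafea and A. Yener, "Secure degrees of freedom for the MIMO wire-tap channel with a multi-antenna cooperative jammer," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[12] P. Mukherjee and S. Ulukus, "Secure degrees of freedom of the multiple access wiretap channel with multiple antennas," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[13] R. Fritschek and G. Wunder, "On the Gaussian multiple access wiretap channel and the Gaussian wiretap channel with a helper: Achievable schemes and upper bounds," arXiv:1712.04274.

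[14] J. Chen and C. Geng, "Optimal secure GDoF of symmetric Gaussian wiretap channel with a helper," arXiv:1812.10457.

[15] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[16] G. Yashfe, "On the recognition problem for limits of entropy functions," arXiv:2509.06302.

[17] H. Boche, R. F. Schaefer, and H. V. Poor, "Shannon meets Turing: Algorithmic computability and the capacities of finite state channels," *Commun. Inf. Syst.*, vol. 20, 2020.

[18] A. Majumdar, "Shannon meets Gödel-Tarski-Löb: Undecidability of Shannon feedback capacity for finite-state channels," arXiv:2603.17317.

[19] A. Bhattacharyya, A. Mehta, and Y. Zhao, "On the undecidability of quantum channel capacities," arXiv:2601.22471.

[20] Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, "MIP\* = RE," arXiv:2001.04383.

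[21] L. Bowen, M. Chapman, and T. Vidick, "The Aldous–Lyons conjecture II: Undecidability," arXiv:2501.00173.

[22] L. Mančinska, D. E. Roberson, and A. Varvitsiotis, "On deciding the existence of perfect entangled strategies for nonlocal games," *Chicago J. Theor. Comput. Sci.*, 2016.

[23] S.-J. Kim, V. Paulsen, and C. Schafhauser, "A synchronous game for binary constraint systems," *J. Math. Phys.*, vol. 59, 2018.

[24] O. Rioul, "Information theoretic proofs of entropy power inequalities," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[25] A. Cabello, J. M. Estebaranz, and G. García-Alcaine, "Bell-Kochen-Specker theorem: A proof with 18 vectors," *Phys. Lett. A*, vol. 212, 1996.
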